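\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\bigskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Cayley graphs and their eigenvectors: level sets and sup norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Cayley graph of order $n\geq2$, and set
\[
\beta(\Gamma)=\min_{\mathcal{B}}\max_{x\in\mathcal{B}}
\frac{\max_{v}|x(v)|}{\left(\frac1n\sum_{v}|x(v)|^{2}\right)^{1/2}},
\]
where $\mathcal{B}$ runs over the orthogonal eigenbases of $\Gamma$. Sah, Sawhney and Zhao proved that $\beta(\Gamma)\leq C\sqrt{\log n}$. We show that this order of magnitude is attained: for every large fixed $d$ we construct infinitely many connected $d$-regular Cayley graphs with
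\[
\beta(\Gamma)\geq c\sqrt{\log n},
\]
where $c>0$ is an absolute constant. In particular, this proves their conjecture that $\beta$ is unbounded on Cayley graphs of some fixed degree. Answering their further questions, we show that the order $\sqrt{\log n}$ is attained on all Heisenberg and affine groups, and that $\beta$ is bounded on the Cayley graphs of a family of groups if and only if the groups have abelian subgroups of bounded index.

\textbf{Keywords: }\textit{Cayley graphs, graph eigenvectors, bounded eigenbasis, level sets, character degrees}
\end{abstract}

\section{Introduction}

Given a complex function $x$ on a finite set, we write $\EE x$ for its average, and put $\|x\|_{2}=(\EE|x|^{2})^{1/2}$ and $\|x\|_{\infty}=\max|x|$. The uniform probability measure is denoted by $\PP$.

All groups in this paper are finite. A \emph{section} of a group is a quotient of one of its subgroups. For an element $h$ of a group $G$, let $R_{h}$ be the unitary operator $(R_{h}x)(g)=x(gh)$; thus $R_{g}R_{h}=R_{gh}$. If $S=S^{-1}\subset G\setminus\{1\}$, the \emph{Cayley graph} with connection set $S$ has vertex set $G$ and adjacency operator $\sum_{s\in S}R_{s}$. The order of a graph $\Gamma$ is denoted by $|\Gamma|$.

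For every graph $\Gamma$, let $U(\Gamma)$ be the eigenspace of its least eigenvalue, and set
\begin{align*}
\beta(\Gamma)&=\min_{\mathcal{B}}\max_{x\in\mathcal{B}}\|x\|_{\infty},\\
\kappa(\Gamma)&=\min\left\{\|x\|_{\infty}:x\in U(\Gamma),\ \|x\|_{2}=1\right\},
\end{align*}
where $\mathcal{B}$ runs over the complex orthonormal eigenbases of $\Gamma$. Clearly $\beta(\Gamma)\geq\kappa(\Gamma)\geq1$. Taking real and imaginary parts, we see that a lower bound on $\|x\|_{\infty}/\|x\|_{2}$ for the real vectors of $U(\Gamma)$ bounds $\kappa(\Gamma)$ with a loss of a factor $\sqrt2$. For a group $G$, let $\beta(G)$ be the maximum of $\beta(\Gamma)$ over the connected Cayley graphs $\Gamma$ of $G$.

If $G$ is abelian, its characters show that $\beta(G)=1$. Naor \cite{Nao} used this fact to prove that random abelian Cayley graphs are small-set expanders, and asked what happens for other groups. This led Sah, Sawhney and Zhao \cite{SSZ} to study how large $\beta$ can be. They proved that every Cayley graph of order $n\geq2$ satisfies
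\begin{equation}
\beta(\Gamma)\leq C\sqrt{\log n} \label{upper}
\end{equation}
with an absolute constant $C$, and found infinitely many dense Cayley graphs with
\begin{equation}
\beta(\Gamma)\geq c\frac{\sqrt{\log n}}{\log\log n}. \label{old}
\end{equation}
Eigenvectors of Cayley and vertex-transitive graphs were studied further in \cite{MTZ}, \cite{NSSZ} and \cite{BuLe}, but to our knowledge neither bound has been improved. The problem of closing the gap is posed in \cite{SSZ}, together with the following conjecture (\cite{SSZ}, Conjecture 1.5).

\begin{conjecture}
\label{con1} For some $d$, the function $\beta(\Gamma)$ is unbounded on the $d$-regular Cayley graphs.
\end{conjecture}

Our principal aim is to solve both problems with one construction. In section \ref{sec2}, for every $d\geq1664$, we give infinitely many connected $d$-regular Cayley graphs with
\[
\kappa(\Gamma)\geq c\sqrt{\log|\Gamma|}.
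\]
Thus Conjecture \ref{con1} is true, and (\ref{upper}) is tight even for graphs of fixed degree.

The proof rests on an idea of Bollob\'{a}s and Nikiforov \cite{BoNi} (see also Bilu and Linial \cite{BiLi}). To bound the second singular value of a matrix by its discrepancy, they group the entries of a vector into geometrically decreasing levels, so that an estimate for sets becomes an estimate for all vectors. The passage costs a logarithm, and the vector $(1,1/\sqrt2,1/\sqrt3,\ldots)$ shows that in general it must. The graphs in (\ref{old}) are built from the signed permutations of this very vector, which is also the extremal example in Green's theorem on transitive sets \cite{Gre}. We use a different group of signed permutations, for which the estimate for sets is so strong that the contributions of the levels form a convergent series.

Sah, Sawhney and Zhao also asked whether $\beta(G)$ is bounded for nilpotent groups of bounded class, or for affine groups. In section \ref{sec3} we prove a lower bound on $\beta(G)$ for an arbitrary group, and deduce that $\beta(G)$ has order $\sqrt{\log|G|}$ for all Heisenberg and all affine groups.

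Finally, they raised the general problem of describing the groups with bounded eigenbases. In section \ref{sec4} we show that these are exactly the groups with an abelian subgroup of bounded index. Only that section depends on the classification of finite simple groups.

\section{\label{sec2}A class of Cayley graphs of bounded degree}

This section is devoted to the following theorem.

\begin{theorem}
\label{th1} There is an absolute constant $c>0$ such that for every $d\geq1664$ there are infinitely many connected $d$-regular Cayley graphs $\Gamma$ with
\[
\beta(\Gamma)\geq\kappa(\Gamma)\geq c\sqrt{\log|\Gamma|}.
\]
\end{theorem}

For every odd $r\geq5$ we shall construct a group $G$ and a nonzero space $U$ of functions on $G$ such that:

\emph{(a)} $|G|<2^{3r^{2}}$;

\emph{(b)} every real $x\in U$ satisfies $\|x\|_{\infty}\geq c_{1}r\|x\|_{2}$, where $c_{1}>0$ is absolute;

\emph{(c)} $U$ is the common kernel of ten operators, each of which is a sum of eight terms of the form $\pm R_{g}$.

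Property (c) will allow us to turn $U$ into an eigenspace of a graph of bounded degree. We start with the inequality behind (b).

\subsection{From sets to vectors}

Let $V=\FF_{2}^{r}\setminus\{0\}$. For a function $w:V\times V\rightarrow\mathbb{R}$, set
\[
M(w)=\max\sum_{i=1}^{r}\sum_{j=1}^{r}|w(u_{i},v_{j})|,
\]
where the maximum is over all pairs of bases $u_{1},\ldots,u_{r}$ and $v_{1},\ldots,v_{r}$ of $\FF_{2}^{r}$. To estimate $M$ for indicators of sets, we adapt the counting argument of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST}.

\begin{lemma}
\label{lset} Let $X\subset V\times V$ have density $\delta>0$. Then for some
\[
t\geq\frac{r}{4\log_{2}(2/\delta)}
\]
there are linearly independent $u_{1},\ldots,u_{t}$ and linearly independent $v_{1},\ldots,v_{t}$ such that $(u_{i},v_{j})\in X$ for all $i,j$.
\end{lemma}

\begin{proof}
Set $\ell=\log_{2}(2/\delta)$. If $\ell>r-2$, a single element of $X$ suffices. Otherwise let $t=\lfloor(r-2)/\ell\rfloor$. Then $t\geq(r-2)/(2\ell)\geq r/(4\ell)$, and
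\[
|V|\delta^{t}\geq2^{r-1}2^{t-\ell t}\geq2^{t+1}.
\]
Choose $u_{1},\ldots,u_{t}\in V$ uniformly and independently, and let $Z$ count the $v\in V$ with $(u_{i},v)\in X$ for all $i$. By convexity, the mean of $Z$ is at least $|V|\delta^{t}$. The $u_{i}$ are linearly dependent with probability less than $2^{t}/|V|$, and $Z\leq|V|$, so such choices contribute less than $2^{t}$ to this mean. Hence $Z\geq2^{t}$ for some linearly independent $u_{1},\ldots,u_{t}$. Among $2^{t}$ distinct vectors there are $t$ linearly independent ones.
\end{proof}

Now we pass to arbitrary functions by means of their level sets, as in \cite{BoNi}.

\begin{lemma}
\label{lvec} There is an absolute constant $c_{1}>0$ such that every $w:V\times V\rightarrow\mathbb{R}$ satisfies
\[
M(w)\geq c_{1}r^{2}\|w\|_{2}.
\]
\end{lemma}

\begin{proof}
Assume $w\neq0$ and set $a=16M(w)/r^{2}$. For $j\geq0$, let $\delta_{j}$ be the density of the set where $|w|\geq2^{j}a$. If $\delta_{j}>0$, apply Lemma \ref{lset} to this set and extend the two independent systems to bases. This gives
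\[
M(w)\geq2^{j}a\frac{r^{2}}{16\log_{2}^{2}(2/\delta_{j})}=\frac{2^{j}M(w)}{\log_{2}^{2}(2/\delta_{j})},
\]
and so $\delta_{j}\leq2^{1-2^{j/2}}$. Therefore
\[
\|w\|_{2}^{2}\leq a^{2}+\sum_{j\geq0}4^{j+1}a^{2}\delta_{j}
\leq a^{2}\Big(1+8\sum_{j\geq0}4^{j}2^{-2^{j/2}}\Big),
\]
and the last series converges.
\end{proof}

\subsection{The construction of $G$ and $U$}

For $P,Q\in GL_{r}(2)$ and a bilinear form $B$ on $\FF_{2}^{r}$, denote by $(P,Q,B)$ the permutation
\[
(u,v,\varepsilon)\mapsto(Pu,\,Qv,\,\varepsilon+B(u,v))
\]
of $V\times V\times\FF_{2}$. These permutations are distinct and form a transitive group $G$ of order $|GL_{r}(2)|^{2}2^{r^{2}}$, so (a) holds.

Let $e_{1},\ldots,e_{r}$ be the standard basis, let $K$ be the stabilizer of $(e_{1},e_{1},0)$ in $G$, and let $z\in G$ map this point to $(e_{1},e_{1},1)$. Define $Y$ to be the space of functions $y$ on $G$ such that
\begin{equation}
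R_{z}y=-y,\qquad R_{k}y=y\quad\text{for all }k\in K. \label{defY}
\end{equation}
The second condition says that $y(g)$ depends only on the point $g(e_{1},e_{1},0)$, and the first that $y(g)$ changes sign with the last coordinate of this point. Hence $Y$ consists precisely of the functions
\[
y(P,Q,B)=(-1)^{B(e_{1},e_{1})}w(Pe_{1},Qe_{1}),\qquad w:V\times V\rightarrow\mathbb{C}.
\]

Let $\pi\in GL_{r}(2)$ be the cyclic shift $e_{i}\mapsto e_{i+1}$, and set
\[
\sigma=(\pi,I,0),\qquad\tau=(I,\pi,0),\qquad T=(I+R_{\sigma})(I+R_{\tau}).
\]
The elements $\sigma$ and $\tau$ commute and have odd order $r$. So $T$ is invertible, and
\[
4T^{-1}=\sum_{i=0}^{r-1}\sum_{j=0}^{r-1}(-1)^{i+j}R_{\sigma}^{i}R_{\tau}^{j}.
\]
We define $U=T^{-1}Y$. Since $\sigma^{i}\tau^{j}$ maps $(e_{1},e_{1},0)$ to $(e_{i+1},e_{j+1},0)$, the space $U$ consists of the functions
\begin{equation}
x(P,Q,B)=\sum_{i=1}^{r}\sum_{j=1}^{r}(-1)^{i+j+B(e_{i},e_{j})}w(Pe_{i},Qe_{j}). \label{defU}
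\end{equation}

\begin{lemma}
\label{lU} The space $U$ has the properties (b) and (c).
\end{lemma}

\begin{proof}
Let $x\in U$ be real. Then $Tx$ is real, and so is the function $w$ in (\ref{defU}). For a uniformly random element of $G$, the $r^{2}$ bits $B(e_{i},e_{j})$ are uniform, and are independent of each other and of $P,Q$. Moreover, each pair $(Pe_{i},Qe_{j})$ is uniform in $V\times V$. Hence $\|x\|_{2}=r\|w\|_{2}$. On the other hand, for any $P,Q$ we can choose $B$ so that all terms of (\ref{defU}) are nonnegative. Hence $\|x\|_{\infty}=M(w)$, and (b) follows from Lemma \ref{lvec}.

Next we check that nine elements generate $K$. Let $L$ be the stabilizer of $e_{1}$ in $GL_{r}(2)$; then
\[
K=\{(P,Q,B):P,Q\in L,\ B(e_{1},e_{1})=0\}.
\]
The group $L$ is generated by two generators of $GL_{r-1}(2)$, acting on the span of $e_{2},\ldots,e_{r}$, and the transvection $e_{2}\mapsto e_{1}+e_{2}$. Thus six elements generate all $(P,Q,0)\in K$. Write $B_{ij}(u,v)=u_{i}v_{j}$, and add the three elements $(I,I,B_{12})$, $(I,I,B_{21})$, $(I,I,B_{22})$. Their conjugates by pairs of permutation matrices from $L$ are all the elements $(I,I,B_{ij})$ with $(i,j)\neq(1,1)$. So we have nine generators $k_{1},\ldots,k_{9}$ of $K$.

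By (\ref{defY}), $U$ is the common kernel of $(I+R_{z})T$ and of the nine operators $(I-R_{k_{i}})T$. This is (c).
\end{proof}

\subsection{The construction of the graphs}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $D_{1},\ldots,D_{10}$ be the operators in (c), and set
\[
\Delta=\sum_{i=1}^{10}D_{i}^{\ast}D_{i}=\sum_{g\in G}a_{g}R_{g}.
\]
The operator $\Delta$ is positive semidefinite, and its kernel is $U$. The $a_{g}$ are integers satisfying
\[
a_{g^{-1}}=a_{g},\qquad\sum_{g}|a_{g}|\leq640,\qquad a_{1}=\operatorname{tr}\Delta/|G|\geq0.
\]

We remove the signs and multiplicities with the help of a fixed abelian group. Let $F=\mathbb{Z}_{2}^{11}$, let $\psi$ be a nontrivial character of $F$, and let $F_{+}$ and $F_{-}$ be the sets where $\psi=1$ and $\psi=-1$; both have $1024$ elements. Put $S_{1}=F_{-}$. For $g\neq1$, choose a set $S_{g}=S_{g^{-1}}$ of size $|a_{g}|$, contained in $F_{+}$ if $a_{g}\geq0$ and in $F_{-}$ otherwise. Let $\Gamma_{0}$ be the Cayley graph of $G\times F$ with connection set
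\[
\bigcup_{g\in G}\{g\}\times S_{g}.
\]
This set is symmetric, avoids the identity, and has at most $1664$ elements.

For each character $\varphi$ of $F$, the functions $x\otimes\varphi$ form an invariant subspace, on which the adjacency operator acts as
\[
\sum_{g\in G}\Big(\sum_{f\in S_{g}}\varphi(f)\Big)R_{g}.
\]
If $\varphi=\psi$, this operator is $\Delta-(1024+a_{1})I$. If $\varphi\neq\psi$, the coefficient of $R_{1}$ is $0$ or $1024$, so all eigenvalues are at least $-640$. Consequently $U(\Gamma_{0})=U\otimes\psi$, and (b) gives
\[
\kappa(\Gamma_{0})\geq c_{1}r/\sqrt2.
\]

The components of $\Gamma_{0}$ are copies of one connected Cayley graph $\Gamma_{1}$. Repeating a vector of $U(\Gamma_{1})$ on all components gives a vector of $U(\Gamma_{0})$ with the same two norms, so $\kappa(\Gamma_{1})\geq\kappa(\Gamma_{0})$. Taking the Cartesian product with $K_{2}$ raises the degree by one, doubles the order, and replaces the least eigenspace by its tensor product with $(1,-1)$; thus it preserves $\kappa$. After at most $d$ such steps we reach a connected $d$-regular Cayley graph $\Gamma$ with
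\[
\kappa(\Gamma)\geq c_{1}r/\sqrt2,\qquad\log_{2}|\Gamma|\leq3r^{2}+11+d\leq4r^{2},
\]
provided $r$ is large. As $\kappa(\Gamma)\rightarrow\infty$ with $r$, we obtain infinitely many graphs.
\end{proof}

The number $1664$ is an artifact of the proof. We do not know whether the theorem holds for $d=3$.

\section{\label{sec3}A lower bound for arbitrary groups}

If $A$ is an abelian normal subgroup of a group $H$, then $H$ acts by conjugation on the characters of $A$. Let $\omega(G)$ be the largest size of an orbit in such an action, where $H$ runs over the sections of $G$.

\begin{theorem}
\label{th2} There is an absolute constant $c>0$ such that every group $G$ satisfies
\[
\beta(G)\geq c\sqrt{\log\omega(G)}.
\]
\end{theorem}

The eigenvectors used here are modelled on the least eigenvector of the star $K_{1,k}$, which has just two levels. The centre will force certain coefficients to be small, and the leaves will form a sum of characters with these coefficients. We first find characters for which every such sum takes large values.

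\subsection{Sums of random characters}

Call a set $\Omega$ of characters of an abelian group \emph{admissible} if either all its members are real, or their squares are distinct. We refer to the first alternative as the \emph{real case}.

\begin{lemma}
\label{lchar} Let $\Omega$ be an admissible set of $N$ characters of an abelian group $A$, where $N$ is sufficiently large, and set
\[
m=\log N,\qquad k=\lceil16m^{2}\rceil.
\]
There are distinct $\chi_{1},\ldots,\chi_{k}\in\Omega$ with the following property. If $c_{1},\ldots,c_{k}$ are complex numbers, real in the real case, with $\sum|c_{i}|^{2}=1$ and $\max|c_{i}|\leq m^{-1/2}$, then
\[
\PP\Big(\re\sum_{i=1}^{k}c_{i}\chi_{i}\geq\frac{\sqrt m}{300}\Big)\geq N^{-1/2}.
\]
\end{lemma}

The proof compares two exponential moments, as Salem and Zygmund \cite{SaZy} did for random coefficients. Our coefficients are arbitrary, and we handle all of them at once by sorting and rounding, in the spirit of \cite{BoNi}.

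\medskip

\begin{proof}
Set $\lambda=\sqrt m/10$ and $\gamma=1/(16k)$. A \emph{state} is a pair $(F,s)$, where $F:A\rightarrow\mathbb{R}$ and $0\leq s\leq\lambda^{2}$. Its \emph{potential} is
\[
\Phi(F,s)=\EE\max\left\{e^{F-s/10}-\tfrac12e^{2F-4s},\,0\right\}.
\]
On the set where this maximum is positive, let $p=e^{F-s/10}$ and $q=\frac12e^{2F-4s}$; elsewhere let $p=q=0$. Since $e^{F}<2e^{4s}$ on that set, we have
\begin{equation}
\Phi(F,s)=\EE(p-q),\qquad0\leq q\leq p\leq2e^{4\lambda^{2}}=2N^{1/25}. \label{pq}
\end{equation}
Call $\psi\in\Omega$ \emph{bad} for the state if one of $|\EE p\psi|$, $|\EE q\psi|$, $|\EE p\psi^{2}|$ exceeds $\gamma$; in the real case the third quantity is ignored. By Bessel's inequality and (\ref{pq}), the number of bad characters is at most $12N^{2/25}\gamma^{-2}\leq N^{1/2}$.

Suppose $\psi$ is not bad. Let $t$ be a number, real in the real case, with $|t|\leq1/10$ and $s+|t|^{2}\leq\lambda^{2}$, and put $\varphi=\re(t\psi)$. We claim that
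\begin{equation}
\Phi(F+\varphi,s+|t|^{2})\geq\Phi(F,s)-2\gamma. \label{step}
\end{equation}
Indeed, $\varphi^{2}=t^{2}$ in the real case, and $2\varphi^{2}=|t|^{2}+\re(t^{2}\psi^{2})$ in the other. As $1+u+u^{2}/3\leq e^{u}\leq1+u+u^{2}$ for $|u|\leq1$, we find that
\begin{align*}
\EE pe^{\varphi}&\geq(1+|t|^{2}/6)\EE p-\gamma\geq e^{|t|^{2}/10}\EE p-\gamma,\\
\EE qe^{2\varphi}&\leq(1+4|t|^{2})\EE q+\gamma\leq e^{4|t|^{2}}\EE q+\gamma.
\end{align*}
The left-hand side of (\ref{step}) is at least $e^{-|t|^{2}/10}\EE pe^{\varphi}-e^{-4|t|^{2}}\EE qe^{2\varphi}$, so the claim follows.

Let $\mathcal{T}$ be the set of numbers $t$, real in the real case, such that $|t|\leq1/10$ and $kt$ is a Gaussian integer; then $|\mathcal{T}|\leq k^{2}$. A \emph{word} of length $j$ is a sequence of $j$ letters $(i,t)$, with distinct indices $i\in\{1,\ldots,k\}$, with $t\in\mathcal{T}$, and with $\sum|t|^{2}\leq\lambda^{2}$. Given $\chi_{1},\ldots,\chi_{k}$, we read a word from left to right, starting in the state $(0,0)$. If $\chi_{i}$ is bad for the current state $(F,s)$, the letter $(i,t)$ is \emph{skipped}. Otherwise we move to the state $(F+\re(t\chi_{i}),s+|t|^{2})$.

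Choose $\chi_{1},\ldots,\chi_{k}\in\Omega$ uniformly and independently, and set $\varepsilon=10(\log k)/m$. In a fixed word the indices are distinct, so each letter is skipped with probability at most $N^{-1/2}$, conditionally on the characters already read. Thus, in a word of length $j$, more than $\varepsilon j$ letters are skipped with probability at most
\[
2^{j}N^{-\varepsilon j/2}=2^{j}k^{-5j}.
\]
There are at most $k^{3j}$ words of length $j$, and
\[
\frac{k^{2}}{N}+\sum_{j\geq1}\left(\frac{2}{k^{2}}\right)^{j}<1.
\]
Hence we may fix distinct $\chi_{1},\ldots,\chi_{k}$ so that, for every $j$, at most $\varepsilon j$ letters are skipped in every word of length $j$.

Now let $c_{1},\ldots,c_{k}$ be given. Round the real and imaginary parts of $\lambda c_{i}$ towards zero to obtain $t_{i}\in\mathcal{T}$. Then
\[
\sum_{i}|t_{i}-\lambda c_{i}|\leq\sqrt2,\qquad\lambda^{2}-1\leq\sum_{i}|t_{i}|^{2}\leq\lambda^{2}.
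\]
Arrange the letters $(i,t_{i})$ in decreasing order of $|t_{i}|$, read this word, and let $I$ be the set of skipped indices. Every initial segment is itself a word, so partial summation gives, as $N\rightarrow\infty$,
\[
\sum_{i\in I}|t_{i}|\leq\varepsilon\sum_{i}|t_{i}|\leq\varepsilon\sqrt k\,\lambda=O(\lambda\log m),
\qquad\sum_{i\in I}|t_{i}|^{2}\leq\varepsilon\lambda^{2}.
\]
Therefore the final state $(F,s)$ satisfies
\begin{equation}
s=(1-o(1))\lambda^{2},\qquad\Big\|F-\lambda\re\sum_{i}c_{i}\chi_{i}\Big\|_{\infty}=o(\lambda^{2}). \label{final}
\end{equation}
By (\ref{step}), its potential is at least $1/2-2k\gamma=3/8$, so $\EE p\geq3/8$. Wherever $F<\lambda^{2}/20$, we have $p\leq e^{\lambda^{2}/20-s/10}\leq1/8$. Hence, by (\ref{pq}),
\[
\PP\left(F\geq\lambda^{2}/20\right)\geq\tfrac18N^{-1/25}\geq N^{-1/2}.
\]
On this event (\ref{final}) gives $\re\sum c_{i}\chi_{i}\geq\lambda/30$, as required.
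\end{proof}

The next lemma supplies admissible sets.

\begin{lemma}
\label{ladm} Let $D=\omega(G)$ be sufficiently large. There are a section $H$ of $G$, an abelian normal subgroup $A$ of $H$, a character $\chi$ of $A$, and an admissible set $\Omega$ of at least $D^{1/3}$ members of the orbit of $\chi$, such that the sets $\{\psi,\overline{\psi}\}$, $\psi\in\Omega$, are disjoint from each other and from $\{\chi,\overline{\chi}\}$.
\end{lemma}

\begin{proof}
Start with $H,A,\chi$ for which the orbit of $\chi$ has size $D$. If the orbit of $\chi^{2}$ has at least $\sqrt D$ members, select that many members of the orbit of $\chi$ with distinct squares. Keep just one from each pair $\{\psi,\overline{\psi}\}$ that is represented, and discard $\chi$ and $\overline{\chi}$. At least $\sqrt D/2-1$ characters remain.

Otherwise the stabilizer $H_{1}$ of $\chi^{2}$ has index less than $\sqrt D$, so the $H_{1}$-orbit of $\chi$ has more than $\sqrt D$ members, all with square $\chi^{2}$. The subgroup $A_{1}=\ker\chi^{2}$ is normal in $H_{1}$, and these characters are real on $A_{1}$. Two of them that agree on $A_{1}$ differ by a real character of the cyclic group $A/A_{1}$, and there are at most two such characters. So the restriction of $\chi$ to $A_{1}$ is real and has an $H_{1}$-orbit of size more than $\sqrt D/2$. Replace $H,A,\chi$ by $H_{1},A_{1},\chi|_{A_{1}}$, and let $\Omega$ be the rest of this orbit.
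\end{proof}

\subsection{Cayley graphs modelled on a star}

As in \cite{SSZ}, we first define a weighted Cayley graph and then sample a connection set from the weights. Here the sampling is confined to a few cosets of $A$, which keeps the error small whatever the order of $H$.

\begin{lemma}
\label{lstar} Let $H,A,\chi,\Omega$ be as in Lemma \ref{ladm}, and let $N=|\Omega|$ be sufficiently large. Then $H$ has a Cayley graph $\Gamma$ with at least one edge such that
\[
\kappa(\Gamma)\geq\frac{\sqrt{\log N}}{3000}.
\]
\end{lemma}

\begin{proof}
Take $m,k$ and $\chi_{1},\ldots,\chi_{k}$ from Lemma \ref{lchar}, and choose $h_{i}\in H$ with $\chi_{i}(a)=\chi(h_{i}^{-1}ah_{i})$. Note that $\chi$ is nontrivial, $h_{i}\notin A$, and $\alpha=|A|\geq N$. For a character $\psi$ of $A$, the operator
\[
P_{\psi}=\frac1\alpha\sum_{a\in A}\overline{\psi(a)}R_{a}
\]
is the orthogonal projection onto the space $L_{\psi}$ of the functions $x$ on $H$ with $x(ga)=\psi(a)x(g)$ for all $g\in H$, $a\in A$. Write $Q$ for this projection when $\psi$ is trivial; it commutes with every $R_{h}$. Let $P=P_{\chi}$ if $\chi$ is real and $P=P_{\chi}+P_{\overline{\chi}}$ otherwise, and let $L$ be the range of $P$.

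Since $R_{h_{i}}$ maps $L_{\chi}$ onto $L_{\chi_{i}}$ and $L_{\overline{\chi}}$ onto $L_{\overline{\chi_{i}}}$, the spaces $L,R_{h_{1}}L,\ldots,R_{h_{k}}L$ are pairwise orthogonal. Thus
\[
J=\frac{1}{\sqrt k}\sum_{i=1}^{k}R_{h_{i}}P
\]
satisfies $J^{\ast}J=P$ and $PJ=0$. It follows that the only negative eigenvalue of $J+J^{\ast}$ is $-1$, and its eigenspace is
\[
U=\{y-Jy:y\in L\}.
\]
Now set
\[
Z=\frac{1}{8k}\sum_{i=1}^{k}\left(R_{h_{i}}(P+2Q)+(P+2Q)R_{h_{i}}^{-1}\right),\qquad M=Q+Z.
\]
On the range of $Q$ we have $\|Z\|\leq1/2$, so $M$ is positive there. On the orthogonal complement $M=(J+J^{\ast})/(8\sqrt k)$. Hence $M$ acts as $-1/(8\sqrt k)$ on $U$ and is positive semidefinite on $U^{\perp}$.

Next we approximate $M$ by a graph. The coefficients of the $R_{a}$ in $\alpha(P+2Q)$ lie in $[0,4]$. Therefore $\alpha Z=\sum_{g}\pi(g)R_{g}$, where $\pi(g)=\pi(g^{-1})\in[0,1]$, and $\pi$ vanishes outside the cosets $h_{i}^{\pm1}A$. Form $S$ by adding to $A\setminus\{1\}$ each set $\{g,g^{-1}\}$ independently with probability $\pi(g)$, and let $\Gamma$ be the Cayley graph with connection set $S$. Then
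\[
I+\sum_{s\in S}R_{s}=\alpha(M+\Xi),\qquad\Xi=\frac1\alpha\sum_{g\notin A}\xi(g)R_{g},
\]
where $\xi=1_{S}-\pi$. The part of $\alpha\Xi$ coming from a coset $hA$ has norm
\[
\max_{\psi}\Big|\sum_{a\in A}\xi(ha)\psi(a)\Big|.
\]
Each of these sums splits into at most $\alpha$ independent terms of mean zero and modulus at most $2$. By Hoeffding's inequality, applied to the real and imaginary parts, it exceeds $8\sqrt{\alpha\log\alpha}$ in modulus with probability at most $4\alpha^{-3}$. There are at most $2k\alpha$ sums, so we can fix $S$ with
\[
\|\Xi\|\leq16k\sqrt{(\log\alpha)/\alpha}\leq16k\sqrt{m/N}.
\]

Let $x\in U(\Gamma)$ be real, with $\|x\|_{2}=1$, and set $K=\|x\|_{\infty}$. It is enough to prove $K\geq\sqrt m/2000$, so we may assume $K\leq\sqrt m$. The least eigenvalue $\mu$ of $M+\Xi$ is at most $-1/(8\sqrt k)+\|\Xi\|\leq-1/(16\sqrt k)$. Projecting the equation $(M-\mu I)x=-\Xi x$ onto $U^{\perp}$, we see that $x$ is within distance $16\sqrt k\,\|\Xi\|$ of $U$. The operator $I-P+J$ vanishes on $U$ and has norm at most $2$. Hence $y=Px$ satisfies
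\begin{equation}
\|x-y+Jy\|_{2}\leq32\sqrt k\,\|\Xi\|\leq N^{-1/3}. \label{close}
\end{equation}
In particular, $2\|y\|_{2}^{2}=\|y-Jy\|_{2}^{2}\geq4/5$.

Let $z=P_{\chi}x$ if $\chi$ is real and $z=2P_{\chi}x$ otherwise. Then $z\in L_{\chi}$, $y=\re z$ and $\|z\|_{\infty}\leq2K$; in the real case $z$ is real. For $g\in H$ and $a\in A$ we have
\begin{equation}
(Jy)(ga)=\frac{1}{\sqrt k}\re\sum_{i=1}^{k}z(gh_{i})\chi_{i}(a). \label{Jy}
\end{equation}
The function
\[
v(g)=\frac1k\sum_{i=1}^{k}|z(gh_{i})|^{2}
\]
has mean $\|z\|_{2}^{2}\geq2/5$ and is at most $4m$. So $\PP(v\geq1/4)\geq1/(30m)$. Whenever $v(g)\geq1/4$, the numbers $c_{i}=z(gh_{i})/\sqrt{kv(g)}$ satisfy
\[
\sum_{i}|c_{i}|^{2}=1,\qquad|c_{i}|\leq4K/\sqrt k\leq m^{-1/2}.
\]
Applying Lemma \ref{lchar} to (\ref{Jy}) and averaging over $g$, we obtain
\[
\PP\left(Jy\geq\sqrt m/600\right)\geq\frac{N^{-1/2}}{30m}>N^{-2/3}.
\]
By (\ref{close}), the set where $|x-y+Jy|\geq1$ has measure at most $N^{-2/3}$. Thus at some point of $H$,
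\[
\sqrt m/600\leq Jy\leq1+|x|+|y|\leq1+3K,
\]
and $K\geq\sqrt m/2000$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
As $\beta(G)\geq1$, we may assume that $\omega(G)$ is large. Lemmas \ref{ladm} and \ref{lstar} give a section $H=G_{1}/G_{0}$ and a Cayley graph $\Gamma$ of $H$, with negative least eigenvalue, such that $\kappa(\Gamma)\geq c\sqrt{\log\omega(G)}$.

Let $S'\subset G_{1}$ be the preimage of the connection set of $\Gamma$. The adjacency operator that it defines on $G_{1}$ is $|G_{0}|$ times that of $\Gamma$ on the functions constant on the cosets of $G_{0}$, and is zero on their orthogonal complement. So $\kappa$ is unchanged. The Cayley graph $\Gamma'$ of $G$ with connection set $S'$ is a disjoint union of copies of this graph. Restricting a vector of $U(\Gamma')$ to a copy where its mean square is largest, we get $\kappa(\Gamma')\geq\kappa(\Gamma)$.

If $\Gamma'$ is connected, we are done. If not, its complement is a connected Cayley graph of $G$, whose degree is therefore a simple eigenvalue. On the vectors orthogonal to the constants, complementation replaces each eigenvalue $\mu$ by $-1-\mu$. Hence $U(\Gamma')$ is a full eigenspace of the complement, and again $\beta(G)\geq\kappa(\Gamma')$.
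\end{proof}

\subsection{A question of Sah, Sawhney and Zhao}

In our notation, Question 1.6 of \cite{SSZ} reads as follows.

\medskip
\textbf{Question }Is $\beta(G)$ bounded on the nilpotent groups of bounded class? Is it bounded on the affine groups?
\medskip

Both answers are negative, and in both cases $\beta(G)$ can be as large as (\ref{upper}) allows. Recall that the Heisenberg group of order $q^{2s+1}$ is the set $\FF_{q}^{s}\times\FF_{q}^{s}\times\FF_{q}$ with the product
\[
(a,b,t)(a',b',t')=(a+a',\,b+b',\,t+t'+a\cdot b');
\]
it is nilpotent of class two.

\begin{proposition}
There are absolute constants $c,C>0$ such that, for every prime power $q$ and every $s\geq1$, if $G$ is the Heisenberg group of order $q^{2s+1}$ or the affine group $AGL_{s}(q)$, then
\[
c\sqrt{\log|G|}\leq\beta(G)\leq C\sqrt{\log|G|}.
\]
\end{proposition}

\begin{proof}
The upper bound is (\ref{upper}). For the lower bound, by Theorem \ref{th2} and $\beta(G)\geq1$, it suffices to show that $\omega(G)\geq|G|^{1/6}/4$. Let $\theta$ be a nontrivial additive character of $\FF_{q}$.

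In the Heisenberg group the elements $(0,b,t)$ form an abelian normal subgroup, and the $q^{s}$ characters $\theta(t+a\cdot b)$, $a\in\FF_{q}^{s}$, form an orbit. Hence $\omega(G)\geq|G|^{1/3}$.

Regard $AGL_{s}(q)$ as the group of invertible matrices of size $s+1$ with last row $(0,\ldots,0,1)$, and set $j=\lceil s/2\rceil$. This group contains a copy of the group of block matrices
\[
\begin{pmatrix}P&X\\0&I_{j}\end{pmatrix},\qquad P\in GL_{j}(q),\quad X\in\FF_{q}^{j\times j}.
\]
Those with $P=I_{j}$ form an abelian normal subgroup, and the characters $X\mapsto\theta(\operatorname{tr}PX)$, $P\in GL_{j}(q)$, are distinct and form an orbit. Hence $\omega(G)\geq|GL_{j}(q)|\geq q^{j^{2}}/4$, while $|G|\leq q^{s^{2}+s}\leq q^{6j^{2}}$.
\end{proof}

\section{\label{sec4}Groups with bounded eigenbases}

Let $b(G)$ be the largest degree of an irreducible complex representation of $G$. It is observed in \cite{SSZ} that $\beta(G)\leq\sqrt{b(G)}$. Also, $b(G)\leq|G:A|$ for every abelian subgroup $A$, and Isaacs and Passman \cite{IsPa} proved that, conversely, $G$ has an abelian subgroup whose index is bounded in terms of $b(G)$. We finish by showing that these facts account for all groups with bounded eigenbases.

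\begin{theorem}
\label{th3} For a family $\mathcal{G}$ of finite groups the following are equivalent:

\emph{(i)} $\beta(G)$ is bounded on $\mathcal{G}$;

\emph{(ii)} $b(G)$ is bounded on $\mathcal{G}$;

\emph{(iii)} the groups in $\mathcal{G}$ have abelian subgroups of bounded index.
\end{theorem}

Note that $\omega$ does not increase on passing to a section, and that $\omega(G_{1}\times G_{2})\geq\omega(G_{1})\omega(G_{2})$. We treat products of simple groups first.

\begin{lemma}
\label{lsimple} The order of a direct product $G$ of nonabelian simple groups is bounded in terms of $\omega(G)$.
\end{lemma}

\begin{proof}
A nonabelian simple group $T$ has even order, so it is generated by involutions. Two of them do not commute, and generate a nonabelian dihedral group; hence $\omega(T)\geq2$. Thus $G$ has at most $\log_{2}\omega(G)$ factors, and it remains to show that $\omega(T)\rightarrow\infty$ as $|T|\rightarrow\infty$.

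By the classification, a large simple group is alternating of large degree, or of Lie type of large rank, or of Lie type over a large field. In the first two cases it has a large alternating section, coming in the second case from the Weyl group. This section contains a direct product of many copies of $A_{5}$, so $\omega(T)$ is large. In the third case $T$ has a section $PSL_{2}(q)$ or $Sz(q)$ with $q$ large (see \cite{Car}). A Borel subgroup of either group has a quotient in which a cyclic group of order at least $(q-1)/2$ acts faithfully by multiplications on the additive group of $\FF_{q}$. The action on the nontrivial characters of $\FF_{q}$ is free, so $\omega(T)\geq(q-1)/2$.
\end{proof}

Below, $F(C)$ and $E(C)$ denote the Fitting subgroup and the layer of a group $C$. Both are characteristic, $E(C)/Z(E(C))$ is a direct product of nonabelian simple groups, and $F(C)E(C)$ contains its own centralizer in $C$ (see \cite{Asc}, \S31).

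\medskip

\begin{proof}[Proof of Theorem \ref{th3}]
Only the implication from (i) to (ii) remains to be proved. By Theorem \ref{th2}, it is enough to bound $b(G)$ in terms of $D$ whenever $\omega(G)\leq D$. Passing to a quotient, we may assume that $G$ has a faithful irreducible representation of degree $b(G)$. Let $A$ be maximal among the abelian normal subgroups of $G$; we shall bound $|G:A|$.

By Clifford's theorem, the characters of $A$ occurring in this representation form one orbit $\Omega$. We have $|\Omega|\leq D$, and the kernels of these characters intersect trivially. Hence $A$ embeds in $(\mathbb{C}^{\times})^{D}$, and an element fixing every member of $\Omega$ centralizes $A$. Thus $C=C_{G}(A)$ satisfies
\begin{equation}
|G:C|\leq D!. \label{GC}
\end{equation}
By the maximality of $A$, every abelian subgroup of $C$ that is normal in $G$ lies in $A$.

Set $F=F(C)$ and $E=E(C)$. By the last remark, $Z(F)=A$ and $Z(E)\leq A$. If $F$ had class $n\geq3$, the $(n-1)$st term of its lower central series would be abelian, normal in $G$, and not central in $F$, which is impossible. So $[F,F]\leq A$.

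For $\chi\in\Omega$, the map $(x,y)\mapsto\chi([x,y])$ is an alternating bicharacter on the abelian group $F/A$. Let $Z_{\chi}/A$ be its radical and $B/A$ a maximal isotropic subgroup. Then $B/A$ is its own annihilator, and $|F:Z_{\chi}|=|F:B|^{2}$. The group $B/\ker\chi$ is abelian and normal in $F/\ker\chi$. Extend $\chi$ to a character of this abelian group. An element $x\in F$ fixes the extension exactly when $\chi([x,y])=1$ for all $y\in B$, that is, when $x\in B$. Hence $|F:B|\leq D$. The subgroups $Z_{\chi}$, $\chi\in\Omega$, intersect in $Z(F)=A$, and so
\[
|F:A|\leq D^{2D}.
\]
Together with Lemma \ref{lsimple}, applied to $E/Z(E)$, this shows that $t=|FE:A|$ is bounded in terms of $D$.

Let $C_{0}$ be the kernel of the action of $C$ on $FE/A$ by conjugation; then $|C:C_{0}|\leq t!$. As $A$ is central in $C$, every $g\in C_{0}$ defines a homomorphism $xA\mapsto[x,g]$ from $FE/A$ to $A$. Since $A$ embeds in $(\mathbb{C}^{\times})^{D}$, there are at most $t^{D}$ such homomorphisms. Two elements defining the same one lie in the same coset of $C_{C}(FE)=Z(FE)=A$. Hence $|C_{0}:A|\leq t^{D}$, and by (\ref{GC}),
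\[
b(G)\leq|G:A|\leq D!\,t!\,t^{D},
\]
which is bounded in terms of $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asc} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{BiLi} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} \textbf{26} (2006), 495--519.

\bibitem{BoNi} B. Bollob\'{a}s and V. Nikiforov, Graphs and Hermitian matrices: discrepancy and singular values, arXiv preprint, April 2004.

\bibitem{BuLe} N. Burq and C. Letrouit, Delocalized eigenvectors of transitive graphs and beyond, \emph{J. Spectr. Theory} \textbf{16} (2026), 145--181.

\bibitem{Car} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{Gre} B. Green, On the width of transitive sets: bounds on matrix coefficients of finite groups, \emph{Duke Math. J.} \textbf{169} (2020), 551--578.

\bibitem{IsPa} I. M. Isaacs and D. S. Passman, Groups with representations of bounded degree, \emph{Canad. J. Math.} \textbf{16} (1964), 299--309.

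\bibitem{KST} T. K\H{o}v\'{a}ri, V. T. S\'{o}s and P. Tur\'{a}n, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{MTZ} M. Magee, J. Thomas and Y. Zhao, Quantum unique ergodicity for Cayley graphs of quasirandom groups, \emph{Comm. Math. Phys.} (2023), doi:10.1007/s00220-023-04801-x.

\bibitem{Nao} A. Naor, On the Banach-space-valued Azuma inequality and small-set isoperimetry of Alon--Roichman graphs, \emph{Combin. Probab. Comput.} \textbf{21} (2012), 623--634.

\bibitem{NSSZ} A. Naor, A. Sah, M. Sawhney and Y. Zhao, Cayley graphs that have a quantum ergodic eigenbasis, arXiv:2207.05527.

\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao, Cayley graphs without a bounded eigenbasis, \emph{Int. Math. Res. Not.} (2022); arXiv:2005.04502.

\bibitem{SaZy} R. Salem and A. Zygmund, Some properties of trigonometric series whose terms have random signs, \emph{Acta Math.} \textbf{91} (1954), 245--301.

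\end{thebibliography}

\end{document}
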